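# Polariton Squeezing of Atomic Displacements: Exact Limits at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the coupling to light can lower the quantum noise of a harmonic ionic lattice. For the polariton Hamiltonian of Hu and Nori, with its counter-rotating terms, we find the minimum fluctuation of the lattice amplitude in closed form. The result covers any susceptibility $\chi$, temperature, and state of the light. With a suitable wave vector, coherent light squeezes the lattice for every $\chi>0$ and at every finite temperature. The initial phonon noise can be eliminated only when the photon frequency lies in the reststrahlen band, and for every $\chi$ some frequency in this band eliminates it exactly in a finite time. Above an explicit level of thermal noise, we also prove that no sample shape or multimode cavity does better than the bulk crystal.

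PACS numbers: 42.50.Dv, 42.50.Lc, 71.36.+c, 63.20.-e

## I. Introduction

The atoms of a crystal fluctuate even at zero temperature. A squeezed phonon state redistributes this noise, so that at certain times the displacement is better defined than in the vacuum. Such states were proposed in analogy with squeezed light [1,2], and modulated lattice fluctuations have since been observed with optical and x-ray pulses [3]. Thermal noise is a central obstacle to bringing the total fluctuation below the vacuum level.

Hu and Nori [1] proposed using the mixing of photons and optical phonons into polaritons [4]. They evaluated the fluctuation numerically for several initial states and reported two restrictions. Squeezing required a susceptibility $\chi>0.1$. With thermal phonons, it disappeared above about 25 K for $\chi=0.2$ and about 250 K for $\chi=0.5$.

Much of the related work concerns stationary states. Polaritons are intrinsically squeezed [5], and recent papers give the temperature dependence of equilibrium squeezing [6], sum-rule bounds for the ground-state field [7], and limits on dissipative squeezing [8]. The time evolution of two coupled oscillators is also known exactly [9]. It has been used to optimize state transfer and cooling beyond the rotating-wave approximation [10–12], through frequency-matching conditions that select special couplings. These studies do not give the lowest transient noise at a given coupling, which in a crystal is fixed by the material.

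Here we solve that problem and show that both restrictions of Ref. [1] can be removed. To our knowledge, the closed-form minimum, the reststrahlen criterion, and the sharp bound for arbitrary geometry are new.

Section II defines the model. Section III gives the minimum fluctuation at fixed wave vector, and Sec. IV shows how to remove the thermal noise in a finite time. Section V optimizes over the wave vector and the geometry, and Sec. VI contains our conclusions. The proofs are in the Appendixes.

## II. Phonon and Photon Operators and the Initial States

The Hamiltonian of Ref. [1] is

$$
\frac H\hbar=\sum_{\bf k}\Big[ck\,a^\dagger_{\bf k}a_{\bf k}+\omega_L b^\dagger_{\bf k}b_{\bf k}
+ig\big(a^\dagger_{\bf k}b_{\bf k}-a_{\bf k}b^\dagger_{\bf k}-a_{\bf k}b_{-\bf k}+a^\dagger_{-\bf k}b^\dagger_{\bf k}\big)\Big].\tag{1}
$$

Here $\omega_0$ is the bare (transverse) phonon frequency, $\omega_L=\omega_0\sqrt{1+\chi}$ is the longitudinal one, and $g^2=ck\,\omega_0\chi/(4\sqrt{1+\chi})$. The interval $[\omega_0,\omega_L]$ is the reststrahlen band. We set $\hbar=k_B=\omega_L=1$ and write

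$$
\Omega=ck,\qquad \eta=\sqrt{\frac{\chi}{1+\chi}},\qquad \omega_0=\sqrt{1-\eta^2}.\tag{2}
$$

The observable is the lattice amplitude $u(\pm{\bf k})=b_{\bf k}+b^\dagger_{-\bf k}+b_{-\bf k}+b^\dagger_{\bf k}$, whose vacuum variance is 2.

Let us introduce the standing waves $a=(a_{\bf k}+a_{-\bf k})/\sqrt2$ and $b=(b_{\bf k}+b_{-\bf k})/\sqrt2$, which decouple from all other modes. Their quadratures

$$
X=b+b^\dagger,\quad P=i(b^\dagger-b),\quad Y=i(a^\dagger-a),\quad \Pi=-(a+a^\dagger)
$$

have unit vacuum variance and evolve under

$$
H=\tfrac14(X^2+P^2)+\tfrac14\Omega\,(Y^2+\Pi^2)+\tfrac12\eta\sqrt\Omega\,XY.\tag{3}
$$

Since $u=\sqrt2X$, the lattice is squeezed when $R(t)\equiv\langle[\Delta X(t)]^2\rangle=\frac12\langle(\Delta u)^2\rangle$ is less than 1.

The Heisenberg equations give (Appendix A)

$$
X(t)=AX+BP+\Omega^{-1/2}(CY+D\Pi),\tag{4}
$$

where the operators on the right are taken at $t=0$. The polariton frequencies $\omega_-<1<\omega_+$ satisfy $\omega_+^2+\omega_-^2=1+\Omega^2$ and $\omega_+\omega_-=\Omega\omega_0$. We define

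$$
\begin{gathered}
\delta=\omega_+-\omega_-=\sqrt{(\Omega-\omega_0)^2+\eta^2},\\
\Delta=\omega_+^2-\omega_-^2=\sqrt{(\Omega^2-1)^2+4\eta^2\Omega^2},\\
w_+=(1-\omega_-^2)/\Delta,\qquad w_-=(\omega_+^2-1)/\Delta .
\end{gathered}\tag{5}
$$

With $\phi_\pm=\omega_\pm t$, $c_\pm=\cos\phi_\pm$, and $s_\pm=\sin\phi_\pm$, the coefficients are

$$
\begin{aligned}
A&=w_+c_++w_-c_-,& B&=w_+\frac{s_+}{\omega_+}+w_-\frac{s_-}{\omega_-},\\
C&=\frac{\eta\Omega}{\Delta}(c_+-c_-),& D&=\frac{\eta\Omega^2}{\Delta}\Big(\frac{s_+}{\omega_+}-\frac{s_-}{\omega_-}\Big).
\end{aligned}\tag{6}
$$

As in Ref. [1], photons and phonons are initially uncorrelated. The phonons are thermal, possibly with a coherent displacement, so each of their quadratures has variance $\nu=\coth(\omega_L/2T)$. The light may be in any state with finite second moments, Gaussian or not. Let $\sigma$ be the smallest quadrature variance of the mode $a$. Then

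$$
R(t)\ \ge\ F\equiv\nu(A^2+B^2)+\frac\sigma\Omega(C^2+D^2).\tag{7}
$$

At any chosen time, equality holds for a suitable initial phase of the light.

Coherent light has $\sigma=1$. A single-mode squeezed state in ${\bf k}$ with exponent $r$, together with vacuum in $-{\bf k}$, has $\sigma=(1+e^{-2r})/2$. A two-mode squeezed state in $\pm{\bf k}$ has $\sigma=e^{-2r}$.

## III. Minimum Fluctuation of the Lattice Amplitude

Let $\tau=\sigma/\nu$, and let $z$ be the smaller root of

$$
\omega_0^2z^2-(\tau+\tau^{-1})z+1=0.\tag{8}
$$

This root obeys $0<z<\min(\tau,\tau^{-1})$. The frequencies

$$
\Omega_1=\omega_0-\tau+\omega_0^2z,\qquad \Omega_2=\sqrt{2\tau/z-1}\tag{9}
$$

therefore satisfy $\Omega_1<\omega_0$ and $\Omega_2>1$. Appendix B proves that the minimum of $F$ over the two phases $\phi_\pm$ is

$$
M(\Omega)=
\begin{cases}
\dfrac{\nu(\omega_0-\Omega)^2+\sigma\eta^2\Omega}{\omega_0^2\,[(\omega_0-\Omega)^2+\eta^2]}, & \Omega\le\Omega_1,\\[3ex]
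\dfrac{\nu\sigma\,(1+z\Omega)}{\nu\Omega+\sigma}, & \Omega_1\le\Omega\le\Omega_2,\\[3ex]
\dfrac{\nu(\Omega^2-1)^2+4\sigma\eta^2\Omega}{(\Omega^2-1)^2+4\eta^2\Omega^2}, & \Omega\ge\Omega_2 .
\end{cases}\tag{10}
$$

The first range is absent when $\Omega_1\le0$.

Thus $\langle(\Delta u)^2\rangle\ge2M$ at all times. If $\omega_+/\omega_-$ is irrational, Kronecker's theorem states that the pairs $(\omega_+t,\omega_-t)$, $t\ge0$, are dense modulo $2\pi$. In that case *$2M$ is the exact infimum of the fluctuation over time and over the phase of the light*. The exceptional values of $\Omega$ are countable, because $\omega_+/\omega_-+\omega_-/\omega_+=(1+\Omega^2)/(\Omega\omega_0)$.

Let us first consider coherent photons and phonons, $\nu=\sigma=1$. Then $z=1/(1+\eta)$, and throughout the middle range

$$
M=1-\frac{\eta}{1+\eta}\,\frac{\Omega}{1+\Omega}<1.\tag{11}
$$

There is no threshold in $\chi$. For $\chi=0.1$ and $ck=\omega_0$, the infimum of $\langle(\Delta u)^2\rangle$ is $1.77$, and substituting $t=4/\omega_0$ in Eq. (6) already gives $1.82$. The absence of squeezing for $\chi\le0.1$ listed in Table I of Ref. [1] is therefore not a property of the Hamiltonian.

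Let us now consider high temperatures. Outside the reststrahlen band, part of the initial phonon noise always remains (Appendix B):

$$
A^2+B^2\ge m\equiv
\begin{cases}(\omega_0-\Omega)^2/(\omega_0\delta)^2,&\Omega<\omega_0,\\ (\Omega^2-1)^2/\Delta^2,&\Omega>1.\end{cases}\tag{12}
$$

No state of the light can squeeze such a mode once $\nu\ge1/m$.

Inside the band, $M=\sigma(1+z\Omega)/(\Omega+\tau)$. This is smaller than $\sigma/\Omega$, because $z\Omega^2<\tau$, and it tends to $\sigma/\Omega$ as $T\to\infty$. Hence *$M<1$ at every finite temperature if and only if*

$$
\omega_0\le ck\le\omega_L\qquad\text{and}\qquad \sigma\le ck/\omega_L .\tag{13}
$$

## IV. Removal of the Thermal Noise in a Finite Time

Approaching an infimum over all times may take many oscillations. The removal of the thermal noise, however, can be both exact and fast. Appendix C proves that *for every $\chi>0$ there are a frequency $ck\in[\omega_0,\omega_L]$, an angle $\varphi$, and a time $t_*$ such that*

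$$
X(t_*)=\sqrt{\frac{\omega_L}{ck}}\,\big(Y\cos\varphi+\Pi\sin\varphi\big),\qquad 0<t_*\le\frac{3\pi}{2\omega_0\sqrt\chi}.\tag{14}
$$

This is an operator identity. The full probability distribution of the lattice amplitude becomes a rescaled copy of that of one photon quadrature, whatever the initial state of the lattice. With the phase of the light chosen appropriately,

$$
\langle[\Delta u(t_*)]^2\rangle=2\sigma\,\frac{\omega_L}{ck}\le2\sigma\sqrt{1+\chi}\tag{15}
$$

at every temperature.

The idea of matching normal-mode phases appears in Refs. [10–12], which aim to transfer or cool the entire state of an oscillator. Here only one quadrature is needed. This frees the detuning and allows the phases to be matched at every coupling.

For example, Fig. 4 of Ref. [1] uses single-mode squeezed light with $r=0.1$, so that $\sigma=0.909$. For $\chi=0.2$ we have $\sigma\sqrt{1+\chi}=0.996$. Once the wave vector and the phase are tuned, the same light squeezes the same crystal at all temperatures, rather than only below 25 K.

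Damping restores a temperature dependence. Suppose that the two polariton branches relax independently to Markovian reservoirs at temperature $T$, with energy decay rates at most $\gamma$. In this standard weak-damping model, Appendix C gives

$$
R(t_*)\le\sqrt{1+\chi}\,\Big[\sigma+\Big(\epsilon+\frac{\epsilon^2}4\Big)\coth\frac{\omega_0}{2T}\Big],\qquad
\epsilon=\frac{3\pi\gamma}{2\omega_0\sqrt\chi}.\tag{16}
$$

For $\omega_0/2\pi=10$ THz, $\chi=0.5$, $\gamma=0.01\,\omega_0$, and $\sigma=1/2$, this guarantees $\langle(\Delta u)^2\rangle<1.48$ at 300 K.

## V. Optimal Wave Vector and Crystals of Arbitrary Shape

We next optimize Eq. (10) over $\Omega$. Let $x>1$ solve

$$
\frac\nu\sigma=f(x)+\frac{2\eta^2x}{x^4-1},\qquad f(x)=\frac1{2x}+\frac{x}{x^2+1}.\tag{17}
$$

The right side of the first equation decreases from $\infty$ to $0$, so $x$ is unique. Appendix D shows that the best frequency is $ck=x\omega_L$ and that

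$$
\min_\Omega M(\Omega)=\sigma f(x)<\sigma.\tag{18}
$$

The lattice can thus always be made quieter than the quietest quadrature of the light. In particular, since $M$ is continuous in $\Omega$, *coherent light produces squeezing at some wave vector and some finite time, for every $\chi>0$ and every finite temperature*. At high temperature the effect is small:

$$
\sigma f(x)=\sigma\Big[1-\frac{\chi}{4(1+\chi)}\,\frac\sigma\nu+O(\tau^2)\Big].\tag{19}
$$

One may hope to do better by placing a shaped sample in a cavity with many modes. We expand the displacement field in orthonormal modes of the empty lossless cavity, and the polarization in orthonormal patterns on the sample. The electric energy $\int({\bf D}-{\bf P})^2/2\varepsilon_0$ raises every phonon frequency to $\omega_L$ and leads to

$$
H=\tfrac14\sum_n(X_n^2+P_n^2)+\tfrac14\sum_j\Omega_j(Y_j^2+\Pi_j^2)+\tfrac12\sum_{j,n}\sqrt{\Omega_j}\,G_{jn}Y_jX_n .\tag{20}
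$$

The real matrix $G$ is $\eta$ times the overlap matrix of two orthonormal families, so its operator norm obeys $\|G\|\le\eta$. We allow any such $G$, any $\Omega_j>0$, and any finite numbers of modes.

The phonons are again thermal and uncorrelated with the light. The light may be entangled across modes, provided that every normalized real combination of the $Y_j$ and $\Pi_j$ has variance at least $\sigma$. Let $R(t)$ be the variance of any normalized real combination of the $X_n(t)$. Appendix D proves that, at all times,

$$
R(t)\ge\sigma f(x)\qquad\text{if }\ \nu\ge(1+\eta)\,\sigma .\tag{21}
$$

By Eq. (18) this bound is sharp: *no geometry improves on the bulk crystal*. Its condition holds at all temperatures if $\sigma\le1/2$. For coherent light it holds when the thermal phonon occupation is at least $\eta/2$.

Closer to the vacuum we have the further bound

$$
R(t)\ge\sigma\Big(1-\frac{\eta}{\sqrt{4+\eta^2}}\Big)\qquad\text{if }\ \nu\ge\sigma .\tag{22}
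$$

At $\nu=\sigma$ it agrees with Eq. (18) to first order in $\eta$. Any mixture of coherent states satisfies our hypothesis with $\sigma=1$. Classical light therefore cannot reduce the fluctuation below $1-1/\sqrt5\approx0.55$ of its vacuum value, for any $\chi$ or geometry.

## VI. Conclusions

We have found the minimum fluctuation of the lattice amplitude in the polariton approach to phonon squeezing. There is no threshold in the susceptibility and, once the wave vector is tuned, no limiting temperature. The reststrahlen band is exactly the range of photon frequencies in which the minimum stays bounded as the temperature grows. Within this band, the initial lattice noise can be removed completely in a time of order $1/(\omega_0\sqrt\chi)$.

These results concern one harmonic phonon branch and, except for Eq. (16), a lossless system. We have not bounded the time needed to reach the small coherent-light effect in Eq. (19), so squeezed light and Eq. (14) offer the more practical route at high temperature. For $\nu<(1+\eta)\sigma$, we have not determined whether a multimode cavity can improve on the bulk value (18).

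## Appendix A: Time Evolution and Constants of Motion

We treat Eq. (20), of which Eq. (3) is the case $G=\eta$. Let $\hat\Omega={\rm diag}(\Omega_j)$. The vector $Q=(X,\hat\Omega^{-1/2}Y)$ satisfies $\dot Q=(P,\hat\Omega^{1/2}\Pi)$ and $\ddot Q=-VQ$, where

$$
V=\begin{pmatrix}1&G^T\hat\Omega\\ \hat\Omega G&\hat\Omega^2\end{pmatrix}.
$$

This matrix is positive definite because $\|G\|<1$. Let ${\bf e}$ be the unit vector in the phonon subspace that defines the observed amplitude, and write

$$
{\bf c}=\cos(\sqrt Vt)\,{\bf e}=(A,C),\qquad {\bf s}=V^{-1/2}\sin(\sqrt Vt)\,{\bf e}=(B,\hat\Omega^{-1}D).
$$

Then ${\bf e}\cdot Q(t)={\bf c}\cdot Q(0)+{\bf s}\cdot\dot Q(0)$, and so

$$
R\ge F=\nu(|A|^2+|B|^2)+\sigma\sum_j\frac{C_j^2+D_j^2}{\Omega_j}.\tag{A1}
$$

For any function $\psi$, the identity $\cos^2+\sin^2=1$ gives

$$
{\bf c}^T\psi(V){\bf c}+{\bf s}^TV\psi(V){\bf s}={\bf e}^T\psi(V){\bf e}.\tag{A2}
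$$

Our bounds use these constants of motion with Lagrange multipliers. Spectral sum rules play a similar role in the ground-state bound of Ref. [7].

In the bulk, $V$ is a $2\times2$ matrix with eigenvalues $\omega_\pm^2$, and $w_\pm$ are the spectral weights of ${\bf e}$. This yields Eqs. (4)–(6), as well as

$$
w_+-w_-=\frac{1-\Omega^2}{\Delta},\qquad
\frac{w_+}{\omega_+}-\frac{w_-}{\omega_-}=\frac{\omega_0-\Omega}{\omega_0\delta},\qquad
\sum_\pm\frac{w_\pm}{\omega_\pm^2}=\frac1{\omega_0^2}.\tag{A3}
$$

The choices $\psi=1$ and $\psi=\omega_0^2V^{-1}$ give $I_1=I_2=1$, where

$$
\begin{aligned}
I_1&=A^2+C^2+B^2+D^2+2\eta BD,\\
I_2&=A^2-\frac{2\eta AC}{\Omega}+\frac{C^2}{\Omega^2}+\omega_0^2\Big(B^2+\frac{D^2}{\Omega^2}\Big).
\end{aligned}\tag{A4}
$$

Conversely, Eq. (6) is an invertible linear map of four real variables $c_\pm,s_\pm$. In these variables,

$$
I_1=\sum_\pm w_\pm(c_\pm^2+s_\pm^2),\qquad I_2=\omega_0^2\sum_\pm \frac{w_\pm}{\omega_\pm^2}(c_\pm^2+s_\pm^2).
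$$

Since $\omega_+\ne\omega_-$, the conditions $I_1=I_2=1$ force $c_\pm^2+s_\pm^2=1$. Every real solution of $I_1=I_2=1$ therefore comes from a pair of phases.

## Appendix B: Minimization over the Polariton Phases

*The middle range.* Equation (8) is equivalent to the first of the relations

$$
(\tau-z)(\tau^{-1}-z)=\eta^2z^2,\qquad(\tau-\omega_0^2z)(\tau^{-1}-\omega_0^2z)=\eta^2,\tag{B1}
$$

and it implies the second. Comparing the two sides of the first at $z=0$ and at $z=\min(\tau,\tau^{-1})$ places the smaller root between these values. Define the positive numbers

$$
g_1=\frac{\tau-z}{\eta z},\qquad g_2=\frac{\tau-\omega_0^2z}{\eta},
$$

so that $\Omega_2^2=1+2\eta g_1$ and $\Omega_1=\omega_0-\eta g_2$. Expanding and using Eq. (B1), we find

$$
\begin{aligned}
\frac{\nu\Omega+\sigma}{\nu\sigma}F-I_1-z\Omega I_2
={}&\Omega(\tau^{-1}-z)A^2+2\eta zAC+\frac{\tau-z}{\Omega}C^2\\
&+\Omega(\tau^{-1}-\omega_0^2z)B^2-2\eta BD+\frac{\tau-\omega_0^2z}{\Omega}D^2\\
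={}&\frac{\eta z}{g_1\Omega}(\Omega A+g_1C)^2+\frac{\eta}{g_2\Omega}(\Omega B-g_2D)^2 .
\end{aligned}\tag{B2}
$$

The middle expression in Eq. (10) is therefore a lower bound for every $\Omega$.

Equality requires $A=-g_1C/\Omega$ and $B=g_2D/\Omega$. On this plane,

$$
\Omega^2(I_2-I_1)=(\Omega_2^2-\Omega^2)\,C^2-(\Omega-\Omega_1)(\Omega+\eta g_2+\omega_0)\,D^2 .\tag{B3}
$$

If $\Omega_1\le\Omega\le\Omega_2$, the right side vanishes for some $(C,D)\neq(0,0)$. Since $I_1$ is positive definite, this point can be rescaled to give $I_1=I_2=1$. By Appendix A, the bound is attained.

We will need the minimizers at the two ends of the range.

- At $\Omega=\Omega_2$, Eq. (B3) forces $B=D=0$ and $C\ne0$. Hence $s_\pm=0$ and $c_+=-c_-$. We call this choice of phases $\mathcal P_2$.
- At $\Omega=\Omega_1>0$, it forces $A=C=0$ and $BD>0$. Hence $c_\pm=0$. Equal signs of $s_\pm$ would give $BD<0$, so $s_+=-s_-$. We call this choice $\mathcal P_1$.

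An overall change of sign does not affect $F$. For any $\Omega$, Eqs. (6) and (A3) show that the values of $F$ at $\mathcal P_1$ and $\mathcal P_2$ are the first and third expressions in Eq. (10).

*The residual phonon noise.* Write $(A,B)=w_+{\bf v}_++w_-{\bf v}_-$, with ${\bf v}_\pm=(c_\pm,s_\pm/\omega_\pm)$. These vectors obey

$$
1/\omega_+\le|{\bf v}_+|\le1\le|{\bf v}_-|\le1/\omega_- .
$$

The length of $(A,B)$ is thus at least $w_--w_+$, and also at least $w_+/\omega_+-w_-/\omega_-$. Together with Eq. (A3), this proves Eq. (12). Equality holds at $\mathcal P_2$ for $\Omega>1$ and at $\mathcal P_1$ for $\Omega<\omega_0$.

*The outer ranges.* Let $F_\tau=F/\nu=A^2+B^2+\tau(C^2+D^2)/\Omega$. The frequencies in Eq. (9) are continuous in $\tau$. Because $z<1/\tau$, we have $\Omega_2\to\infty$ and $\Omega_1\to-\infty$ as $\tau\to\infty$.

If $\Omega>\Omega_2(\tau)$, there is therefore a $\tau'>\tau$ with $\Omega_2(\tau')=\Omega$. We have shown that $\mathcal P_2$ minimizes both $F_{\tau'}$ and $F_0$. It then minimizes their convex combination $F_\tau$. The same argument with $\mathcal P_1$ applies when $\Omega<\Omega_1(\tau)$. This completes the proof of Eq. (10).

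## Appendix C: Transfer Time and Damping

For $\omega_0\le\Omega\le1$, let $p_1=w_-/w_+$ and $p_2=p_1\omega_+/\omega_->p_1$. By Eq. (A3), $p_1\le1\le p_2$, with $p_1=1$ at $\Omega=1$ and $p_2=1$ at $\Omega=\omega_0$. The equations

$$
\sin^2\vartheta_-=\frac{1-p_1^2}{p_2^2-p_1^2},\qquad\cos\vartheta_+=p_1\cos\vartheta_-,\qquad\sin\vartheta_+=p_2\sin\vartheta_-
$$

define continuous angles $\vartheta_\pm(\Omega)\in[0,\pi/2]$. Both equal $0$ at $\Omega=1$ and $\pi/2$ at $\Omega=\omega_0$. For any integer $n$ and either sign $\zeta=\pm1$, the phases

$$
\phi_-=n\pi+\zeta\vartheta_-,\qquad\phi_+=(n+1)\pi+\zeta\vartheta_+\tag{C1}
$$

give $A=B=0$. It remains to realize both phases at the same time.

We join the solutions (C1) into one continuous path. Start with $(n,\zeta)=(0,+)$ and lower $\Omega$ from $1$ to $\omega_0$. Return to $\Omega=1$ along $(1,-)$, descend along $(1,+)$, return along $(2,-)$, and so on. Along this path $\phi_-\to\infty$, while $\pi/2\le\phi_+-\phi_-\le3\pi/2$. The continuous function

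$$
\omega_-\phi_+-\omega_+\phi_-=\omega_-(\phi_+-\phi_-)-\delta\,\phi_-
$$

starts at $\pi\omega_->0$. It tends to $-\infty$, since $\delta\ge\eta$, and so it has a zero. At that zero,

$$
t_*\equiv\frac{\phi_+}{\omega_+}=\frac{\phi_-}{\omega_-}=\frac{\phi_+-\phi_-}{\delta}\in\Big(0,\frac{3\pi}{2\eta}\Big].
$$

Finally, $I_1=1$ gives $C^2+D^2=1$, and $\eta=\omega_0\sqrt\chi$. This proves Eq. (14).

In the damped model, each polariton operator is multiplied by $e^{-\gamma_\pm t/2}$ and acquires independent thermal noise. Thus $c_\pm$ and $s_\pm$ in Eq. (6) are multiplied by the same factors, and $R$ gains the term

$$
\sum_\pm(1-e^{-\gamma_\pm t})\,\frac{w_\pm}{\omega_\pm}\coth\frac{\omega_\pm}{2T}.\tag{C2}
$$

We bound the three contributions to $R(t_*)$, using $\gamma t_*\le\epsilon$ and the relation $w_+{\bf v}_+=-w_-{\bf v}_-$ between the undamped vectors.

First, $|w_+{\bf v}_+|\le1$ and the two damping factors differ by at most $\epsilon/2$. The initial phonons therefore contribute at most $\nu\epsilon^2/4$, where $\nu\le\omega_0^{-1}\coth(\omega_0/2T)$.

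Second, the contributions of the two branches to $(C,D)$ point in the same direction, so damping can only shorten their sum. With its phase aligned, the light contributes at most $\sigma/\Omega\le\sigma/\omega_0$.

Third, the function

$$
\frac1\omega\coth\frac{\omega}{2T}=2T\sum_{l=-\infty}^{\infty}\frac{\omega^{-2}}{1+(2\pi lT)^2\omega^{-2}}
$$

is concave in $\omega^{-2}$, as is its limit at $T=0$. By Jensen's inequality and Eq. (A3), the term (C2) is at most $\epsilon\,\omega_0^{-1}\coth(\omega_0/2T)$. The sum of the three bounds is Eq. (16).

## Appendix D: Optimization over Wave Vector and Geometry

With $x$ given by Eq. (17), define

$$
\alpha=\frac3{2x},\quad\beta=\frac1{x(x^2+1)},\quad\theta=\frac{x^2-1}{2x^2},\quad K=\frac\beta\theta=\frac{2x}{x^4-1}.
$$

Then $f\equiv f(x)=\alpha-\beta<1$ and $\nu/\sigma=f+\eta^2K$. For all $\Omega>0$,

$$
q(\Omega)\equiv\frac1\Omega+\beta(1-\theta)\Omega^2-\alpha=\frac{(\Omega-x)^2(\Omega+2x)}{2x^3\Omega}\ge0 .\tag{D1}
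$$

*Proof of Eq. (18).* Let $M_3(\Omega)$ be the third expression in Eq. (10), taken for all $\Omega$. It is a value of $F$, so $M\le M_3$. The middle expression bounds $M$ from below everywhere. It decreases with $\Omega$ because $z\tau<1$, and it equals $M_3$ at $\Omega_2$. Hence $M(\Omega)\ge M_3(\Omega_2)$ for $\Omega\le\Omega_2$, and $M$ and $M_3$ have the same infimum. Direct expansion gives

$$
M_3-\sigma f=\frac{4\sigma\eta^2\Omega^2}{\Delta^2}\Big[q(\Omega)+K\Big(\frac{\Omega^2-1}{2\Omega}-\theta\Omega\Big)^2\Big].
$$

Both terms are nonnegative and vanish at $\Omega=x$, which proves Eq. (18).

*Proof of Eq. (21).* Taking $\psi=1$ and $\psi=V$ in Eq. (A2) gives $J_0=J_1=1$, where

$$
\begin{aligned}
J_0&=|A|^2+|C|^2+|B|^2+|D|^2+2D\cdot GB,\\
J_1&=|A|^2+|\hat\Omega C|^2+2\hat\Omega C\cdot GA+|B+G^TD|^2+|\hat\Omega(D+GB)|^2 .
\end{aligned}
$$

Let $E=GB$. Then $F/\sigma-f=F/\sigma-\alpha J_0+\beta J_1=S_1+S_2$, with

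$$
S_1=K\big(\eta^2|A|^2-|GA|^2\big)+K\,|GA+\theta\hat\Omega C|^2+\sum_jq(\Omega_j)C_j^2,
$$

$$
S_2=\eta^2K|B|^2+\beta|G^TD|^2-2f\,D\cdot E+\sum_j\Big[\frac{D_j^2}{\Omega_j}+\beta\Omega_j^2(D_j+E_j)^2-\alpha D_j^2\Big].
$$

Each of the three terms of $S_1$ is nonnegative. It remains to show that $S_2\ge0$.

Set $\kappa=\alpha(1+\theta/3)$, so that $\kappa\le\alpha(1-\theta)^{-1/3}=3(\beta/4)^{1/3}$. The inequality of arithmetic and geometric means removes the unknown frequencies:

$$
\frac{D_j^2}{\Omega_j}+\beta\Omega_j^2(D_j+E_j)^2\ \ge\ \kappa|D_j|^{4/3}|D_j+E_j|^{2/3}\ \ge\ \kappa\big(D_j^2+\tfrac23D_jE_j-\tfrac13E_j^2\big).
$$

The last step is immediate if $D_j=0$. Otherwise it reads $|v|^{2/3}\ge v(4-v)/3$ with $v=1+E_j/D_j$. This is obvious for $v\le0$, and for $v>0$ it follows from $3v^{-1/3}+v\ge4$.

Using $|E|\le\eta|B|$ and $|G^TD|\le\eta|D|$, we obtain

$$
S_2\ge\eta^2\Big(K-\frac\kappa3\Big)|B|^2-2\Big(f-\frac\kappa3\Big)B\cdot G^TD+\frac{\beta\eta^2+\kappa-\alpha}{\eta^2}\,|G^TD|^2 .
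$$

The last coefficient is positive, so it suffices to prove

$$
(K-\kappa/3)(\beta\eta^2+\kappa-\alpha)\ge(f-\kappa/3)^2 .\tag{D2}
$$

The hypothesis $\nu/\sigma\ge1+\eta$, together with $f<1$, gives $\eta K>1$. In particular $K>1$, which implies $x<\sqrt2$ and $\theta<1/4$. Put $h=1/(2x)$ and $\lambda=(1-2\theta)/(1-\theta)$, so that $\beta=h\lambda$ and $\lambda>2/3$. Then

$$
\begin{gathered}
\beta\eta^2+\kappa-\alpha>\beta/K^2+h\theta=h\theta x^4,\\
K-\frac\kappa3=\frac h\theta\Big(\lambda-\theta-\frac{\theta^2}3\Big),\qquad
f-\frac\kappa3=hx^2\Big[\lambda-\frac{\theta(1-2\theta)}3\Big].
\end{gathered}
$$

Equation (D2) now follows from

$$
\begin{aligned}
\lambda-\theta-\frac{\theta^2}3-\Big[\lambda-\frac{\theta(1-2\theta)}3\Big]^2
&=\theta\Big[\frac{2\lambda(1-2\theta)}3-\frac{\theta^2}{(1-\theta)^2}-\frac\theta3-\frac{\theta(1-2\theta)^2}9\Big]\\
&\ge\theta\Big[\frac29-\frac19-\frac1{12}-\frac1{72}\Big]=\frac{\theta}{72}>0 .
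\end{aligned}
$$

Thus $R\ge F\ge\sigma f$.

*Proof of Eq. (22).* Let $W={\rm diag}(1,\hat\Omega)$, and choose $\mu>1$ with $\mu-\mu^{-1}=\eta$. Write $V=W(1+\Gamma)W$, where $\Gamma$ has off-diagonal blocks $G^T$ and $G$. Let $N={\rm diag}(\mu^2-1,\,1-\mu^{-2})$. Its two entries have product $\eta^2$, so $-N\le\Gamma\le N$. It follows that

$$
\begin{gathered}
V+\mu^2\ge{\rm diag}\big(2,\ \mu^{-2}\hat\Omega^2+\mu^2\big)\ge2W,\\
V\le{\rm diag}\big(\mu^2,\ (2-\mu^{-2})\hat\Omega^2\big)\le\mu^2W^2 .
\end{gathered}
$$

The second line gives $1+\mu^2V^{-1}\ge1+W^{-2}\ge2W^{-1}$. Inverting this and the first line, we find $W\ge2V(V+\mu^2)^{-1}$ and $W^{-1}\ge2(V+\mu^2)^{-1}$. For $\nu\ge\sigma$, Eqs. (A1) and (A2) then yield

$$
\frac F\sigma\ge{\bf c}^TW^{-1}{\bf c}+{\bf s}^TW{\bf s}\ge2\,{\bf e}^T(V+\mu^2)^{-1}{\bf e}\ge\frac2{1+\mu^2}=1-\frac\eta{\sqrt{4+\eta^2}} .
$$

The last inequality is Jensen's, with ${\bf e}^TV{\bf e}=1$.
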